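\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\dt{\frac{d}{dt}}
\def\cL{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Hypersurfaces contracting with speed $|A|^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that closed strictly convex hypersurfaces of dimension at most $16$ moving with normal velocity $|A|^2$ shrink to round points. No pinching is assumed, and the convergence rate is that of the linearized equation. In every dimension, we prove a type I estimate with a universal constant. Our test function combines the radius of enclosing spheres with the Harnack expression.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

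Let $M_t\subset\R^{n+1}$, $n\ge2$, be closed strictly convex hypersurfaces that solve
\begin{equation}\label{flow}
\dt X=-|A|^2\nu.
\end{equation}
They shrink to a point $Q$ at a finite time $T$. A sphere that disappears at the same time has radius
$$R(t)=(3n(T-t))^{1/3}.$$
For $n=2$, Oliver Schn\"urer \cite{Schn} proved that $(M_t-Q)/R(t)$ converges to the unit sphere, so that $Q$ is a ``round point''. We extend this to higher dimensions. The decisive estimate, Theorem \ref{test thm}, is an upper bound for a quantity of the form
\begin{equation}\label{quantity}
\frac{|A|^2}k-\alpha|A|-\psi.
\end{equation}
Here $1/k$ is the radius of the smallest sphere that encloses $M_t$ and touches it at the given point, and $\psi$ is built from the expression in the differential Harnack inequality.

Our main result is the following.

\begin{theorem}\label{main thm}
Let $2\le n\le16$, and let $M_t$, $t\in[0,T)$, be the maximal solution of \eqref{flow} starting from a smooth closed strictly convex hypersurface in $\R^{n+1}$. Then $M_t$ shrinks to a point $Q$, and $(M_t-Q)/R(t)$ converges smoothly to the unit sphere. The support function $\sigma$ of $M_t-Q$ satisfies
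\begin{equation}\label{rate}
\left\|\frac{\sigma(\cdot,t)}{R(t)}-1\right\|_{C^j(\S^n)}\le c_j\,(T-t)^{\frac{n+4}{3n}}\qquad\text{for all }j\ge0.
\end{equation}
\end{theorem}

The rate is an improvement for surfaces too. For $n=2$, the last section of the long version of \cite{Schn} obtains the exponent $1/3$ and explains why nothing better than $1$ can be expected. The exponent in \eqref{rate} is $1$.

We expect that Theorem \ref{main thm} holds for all $n$, but we have not been able to prove this. The bound $16$ comes from the constants in Lemmata \ref{alg lem} and \ref{p lem}, and we do not claim that it is a threshold. Without any restriction on $n$, we prove the following estimate.

\begin{theorem}\label{type I thm}
There is a constant $C_0$, independent of $n$ and $M_0$, such that every smooth closed strictly convex solution of \eqref{flow} in $\R^{n+1}$ satisfies
$$|A|\le C_0\frac{\sqrt n}{R(t)}\qquad\text{and}\qquad|X-Q|\le C_0^2R(t)$$
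for $t$ sufficiently close to $T$.
\end{theorem}

For large classes of velocities of degree one, convergence to round points goes back to Gerhard Huisken and Ben Andrews \cite{Hu,A94}. For higher degrees, Felix Schulze, Ben Andrews and James McCoy proved it for sufficiently pinched hypersurfaces \cite{Schu,AM}. The second of these papers covers \eqref{flow}. For surfaces, pinching is not needed for several velocities \cite{A99,Schn,Schu,AC}. In higher dimensions, it is not needed for powers $K^\alpha$, $\alpha>\frac1{n+2}$, of the Gau{\ss} curvature \cite{AGN,BCD}. Tianci Luo, Yong Wei, Ruijia Zhang and Rong Zhou recently removed it for the elementary symmetric functions \cite{LWZZ}. These higher dimensional results rely on monotone integrals, and we know of no such integral for $|A|^2$. Shanze Gao, Haizhong Li and Xianfeng Wang showed that closed strictly convex homothetic solutions of \eqref{flow} are spheres \cite{GLW}.

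Our proof uses several known ideas. Products of the velocity with radii of curvature appear in \cite{Schn,AC,BCD,LWZZ}. For velocities of degree one, the function $k$ was studied by Ben Andrews, Mat Langford and James McCoy \cite{A12,ALM}, and it was used to prove convergence in \cite{AL}. The gradient term in its evolution corresponds to one exploited by Simon Brendle \cite{Br}. The Harnack expression is due to Richard Hamilton and Ben Andrews \cite{Ha,AHar}. For its relation to the arrival time, see \cite{BL}. What is new here is to make this expression part of the test function. Without $\psi$, our estimate for \eqref{quantity} requires $n\le7$.

Section \ref{nota sec} fixes the notation. In Section \ref{main sec}, we prove Theorem \ref{type I thm} and convergence to a round point. The rate \eqref{rate} is derived in Section \ref{rate sec}.

\section{Notation}\label{nota sec}

We write $\nu$ for the outer unit normal, $(g_{ij})$ for the metric, $(h_{ij})$ for the second fundamental form, $0<\lambda_1\le\dots\le\lambda_n$ for the principal curvatures and $H$ for their sum. Semi-colons denote covariant derivatives, and a dot stands for $\dt$. At any given point, we use an orthonormal basis $e_1,\dots,e_n$ of principal directions. We set
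$$F=|A|^2,\qquad F^{ij}=2h^{ij},\qquad\gamma_i=\frac{F_{;i}}F,\qquad u_i=\frac{\lambda_i}{|A|}.$$
Then $\sum u_i^2=1$ and $\sum u_i^3\ge1/\sqrt n$. We use the operators
$$L\phi=\dot\phi-F^{ij}\phi_{;ij},\qquad\cL\phi=L\phi-2F^{ij}\gamma_i\phi_{;j}.$$
The standard evolution equations, see e.\,g.\ \cite[Lemma 9]{AMZ}, are
\begin{gather}
\dot g_{ij}=-2Fh_{ij},\qquad\dot\nu=\nabla F,\qquad LF=2F\tr A^3,\label{F evol}\\
Lh_{ij}=2\tr A^3\,h_{ij}-3Fh_i^lh_{lj}+2\sum_{l,m}h_{lm;i}h_{lm;j}.\label{h evol}
\end{gather}
Note that $\dot R=-n/R^2$.

A smooth function touches another function from below at $(X_0,t_0)$ if the two agree there, and the first does not exceed the second at nearby points with $t\le t_0$. Touching from above is defined likewise. The letter $c$ denotes positive constants that may depend on $n$ and $M_0$.

\section{Hypersurfaces Flowing With Speed $|A|^2$}\label{main sec}

\subsection{Convergence to a Point}

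The function $(\sum r_i^{-2})^{-1/2}$ is concave on the positive cone and vanishes on its boundary. So two known theorems apply to \eqref{flow}. By \cite[Section 6]{AMZ}, a smooth closed strictly convex hypersurface stays smooth and strictly convex until it shrinks to a point $Q$ at a finite time $T$. By the Harnack inequality \cite[Theorem 5.6]{AHar}, see also \cite[Theorem 13]{AMZ},
\begin{equation}\label{Harnack}
\frac{\dot F}F-F\sum_i\frac{\gamma_i^2}{\lambda_i}\ge-\frac2{3t}.
\end{equation}
Equivalently, $t^{2/3}F$ is non-decreasing at points with a fixed normal.

\subsection{Enclosing Spheres}

For $X\in M_t$, define
$$k(X,t)=\inf_{Y\in M_t\setminus\{X\}}\frac{2\langle X-Y,\nu(X)\rangle}{|X-Y|^2}.$$
This function is continuous and satisfies $0<k\le\lambda_1$. The infimum is attained if $k<\lambda_1$, see \cite[Section 3]{ALM}. A sphere of radius $1/k$ encloses $M_t$, so it cannot disappear before time $T$. Hence
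\begin{equation}\label{kR}
kR\le1.
\end{equation}
The next lemma adapts the computation in \cite{ALM} to our velocity.

\begin{lemma}\label{k lem}
Let $\varphi$ touch $k$ from below at $(X_0,t_0)$, $t_0>0$. At this point, $\varphi_{;i}=0$ whenever $\lambda_i=k$, and
$$L\varphi\ge2k\tr A^3-Fk^2+4\sum_{\lambda_i>k}\frac{\lambda_i}{\lambda_i-k}\varphi_{;i}^2.$$
\end{lemma}

\begin{proof}
Assume first that $k=\lambda_1$. The tensor $M_{ij}=h_{ij}-\varphi g_{ij}$ is non-negative nearby for $t\le t_0$. At $(X_0,t_0)$, it follows that $M_{ii;l}=0$ if $\lambda_i=k$, and that
$$\dot M_{11}\le0,\qquad M_{11;ll}\ge2\sum_{\lambda_j>k}\frac{M_{1j;l}^2}{\lambda_j-k}.$$
For the last inequality, evaluate $M$ on $e_1-s\sum_{\lambda_j>k}M_{1j;l}(\lambda_j-k)^{-1}e_j$, using a parallel frame along the geodesic in direction $e_l$ with arc length $s$. The Codazzi equations give $h_{1j;1}=\varphi_{;j}$. So \eqref{F evol} and \eqref{h evol} yield
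$$-4k\sum_{\lambda_j>k}\frac{\varphi_{;j}^2}{\lambda_j-k}\ge LM_{11}\ge2k\tr A^3-Fk^2+4\sum_{\lambda_j>k}\varphi_{;j}^2-L\varphi,$$
as claimed. If $\lambda_i=k$ and $Y(s)$ is the geodesic from $X_0$ in direction $e_i$, then
$$0\le\langle X_0-Y,\nu(X_0)\rangle-\tfrac k2|X_0-Y|^2=\tfrac16h_{ii;i}s^3+O(s^4).$$
Thus $\varphi_{;i}=h_{ii;i}=0$.

Assume now that $k<\lambda_1$. The function
$$\Phi(X,Y,t)=\langle X-Y,\nu(X)\rangle-\tfrac12\varphi(X,t)|X-Y|^2$$
is non-negative for $(X,t)$ near $(X_0,t_0)$, $t\le t_0$, and vanishes at some $(X_0,Y_0,t_0)$ with $Y_0\ne X_0$. Write $X_0-Y_0=d\xi$ with $|\xi|=1$. The enclosing sphere touches $M_{t_0}$ at both points. So the reflection in $\xi^\perp$ maps $\nu(X_0)$ to $\nu(Y_0)=\nu(X_0)-kd\xi$. It maps $e_i$ to an orthonormal basis $e_i'$ at $Y_0$. We mark quantities at $Y_0$ by a prime. The vanishing of the derivative of $\Phi$ with respect to $X$ gives
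$$d\,\varphi_{;i}=2(\lambda_i-k)\xi_i.$$
Using this, we find the second derivatives in the directions $e_i$ and $e_i'$,
\begin{align*}
\Phi_{ii}&=\lambda_i-k+d\sum_jh_{ii;j}\xi_j-\tfrac{d^2}2k\lambda_i(\lambda_i-k)-2d\,\varphi_{;i}\xi_i-\tfrac{d^2}2\varphi_{;ii},\\
\Phi_{ii'}&=-(\lambda_i-k),\qquad\Phi_{i'i'}=h'_{ii}-k,
\end{align*}
and the time derivative
$$\dot\Phi=F'-F+\tfrac{d^2}2k^2F+d\sum_jF_{;j}\xi_j-\tfrac{d^2}2\dot\varphi.$$
The inequality $\dot\Phi\le2\sum\lambda_i(\Phi_{ii}+2\Phi_{ii'}+\Phi_{i'i'})$ becomes
$$L\varphi\ge2k\tr A^3-Fk^2+4\sum_i\frac{\lambda_i\varphi_{;i}^2}{\lambda_i-k}+\frac2{d^2}\Big(F'+F-2\sum_i\lambda_ih'_{ii}\Big).$$
The last bracket is at least $\sum(h'_{ii}-\lambda_i)^2\ge0$.
\end{proof}

\begin{corollary}\label{k cor}
Let $\Lambda$ touch $F/k$ from above at a positive time, and let $\alpha\in\R$. At the point of contact,
$$\cL(\Lambda-\alpha|A|)\le F^2\Big(1-\alpha\sum u_i^3\Big)-F\sum\big(4-\tfrac32\alpha u_i\big)\gamma_i^2.$$
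\end{corollary}

\begin{proof}
We apply Lemma \ref{k lem} to $\varphi=F/\Lambda$ and set $\zeta_i=\varphi_{;i}/k$. By \eqref{F evol}, we have $F\cL(1/\Lambda)=L\varphi-2\varphi\tr A^3$. Therefore
$$\cL\Lambda\le F^2-4\Lambda\sum_i\lambda_i\left(\frac{k\zeta_i^2}{\lambda_i-k}+(\gamma_i-\zeta_i)^2\right),$$
where the fraction is omitted and $\zeta_i=0$ if $\lambda_i=k$. The bracket is at least $k\gamma_i^2/\lambda_i$, so $\cL\Lambda\le F^2-4F\sum\gamma_i^2$. Finally, \eqref{F evol} gives $\cL|A|=F^2\sum u_i^3-\frac32F\sum u_i\gamma_i^2$.
\end{proof}

Both terms on the right-hand side are non-positive if $\sqrt n\le\alpha\le\frac83$. This is possible for $n\le7$. For larger $n$, we need a further function to compensate the first term.

\subsection{The Harnack Expression}

For $\mu>0$, we define
\begin{equation}\label{N def}
N_\mu=\min_U\left\{\frac{\dot F}F-2\sum\gamma_iU_i+\frac1F\sum\lambda_iU_i^2+\mu\left(F^2+|U|^2\right)\right\},
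\end{equation}
where $U$ ranges over the tangent space. The minimizer is given by $\gamma_i=(\lambda_i/F+\mu)U_i$. With this $U$, we set
\begin{equation}\label{abbrev}
\begin{gathered}
\theta=\mu|A|,\qquad x=\mu F^2,\qquad y_i=\mu U_i^2,\qquad y=\sum y_i,\\
b=\sum u_i(u_i+\theta)y_i=\mu\sum\lambda_i\gamma_iU_i,\qquad\rho=N_\mu-x=\frac{\dot F}F-\sum\gamma_iU_i.
\end{gathered}
\end{equation}
Then \eqref{Harnack} reads
\begin{equation}\label{rho bound}
\rho+\frac2{3t}\ge\sum\left(1+\frac\theta{u_i}\right)y_i.
\end{equation}

\begin{lemma}\label{N lem}
Fix $\mu>0$, $m\in\R$ and a point of $M_{t_0}$, $t_0>0$. There is a smooth function $N$ that touches $N_\mu$ from above at this point and satisfies there
$$\cL N\ge\tfrac12\rho^2-xy-12xb+4m(\rho+2x-2b)-4m^2(1+\mu H).$$
\end{lemma}

\begin{proof}
The hypersurfaces $M_t$, $0<t<T$, foliate an open subset of $\R^{n+1}$. We regard all functions as functions on this set and write $D$ for Euclidean derivatives. Let $v=T-t$ on $M_t$ and $S=D^2v$. Then
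$$Dv=\frac\nu F,\qquad S_{ij}=\frac{h_{ij}}F,\qquad S_{i\nu}=-\frac{\gamma_i}F,\qquad S_{\nu\nu}=\frac{\dot F}{F^3}.$$
So $N_\mu$ is the minimum of $S(W,W)+\mu|W|^2$ over all $W\in\R^{n+1}$ with $\langle W,Dv\rangle=1$. At the given point, the minimizer $W=F\nu+U$ satisfies
\begin{equation}\label{Lagrange}
SW+\mu W=(\rho+x)Dv,\qquad F\,SW=\rho\nu+\eta,\quad\text{where }\eta=-\mu FU.
\end{equation}
We note that
\begin{equation}\label{eta}
|\eta|^2=xy,\qquad\sum\lambda_i\eta_iS_{i\nu}=b,\qquad\sum\lambda_i\eta_i^2(S_{ii}+\mu)=xb.
\end{equation}

The flow equation is $E(D^2v,Dv)=0$, where $E(S,P)=|B|^2-|P|$ and $B$ is the restriction of $S$ to $P^\perp$. The operator
$$\cL=-2\sum\lambda_iD_{ii}+FD_\nu-4\sum\lambda_i\gamma_iD_i$$
is $-F$ times the linearization of this equation. We apply it to tensors componentwise. Differentiating the equation once gives $\cL Dv=0$. Set $S'=D_WS$ and $E(\epsilon)=E(S+\epsilon S',Dv+\epsilon SW)$. Differentiating the equation once and twice in the constant direction $W$ gives
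$$E'(0)=0,\qquad(\cL S)(W,W)=FE''(0).$$
Up to errors $O(\epsilon^3)$, the vector $Dv+\epsilon SW$ has length $(1+\epsilon\rho+\frac12\epsilon^2|\eta|^2)/F$, and
$$e_i-(\epsilon-\rho\epsilon^2)\eta_i\nu-\tfrac12\epsilon^2\eta_i\eta,\qquad i=1,\dots,n,$$
is an orthonormal basis of its orthogonal complement. In this basis, the derivatives of $B$ at $\epsilon=0$ satisfy
$$B'_{ii}=S'_{ii}-2\eta_iS_{i\nu},\qquad B''_{ii}=-4\eta_iS'_{i\nu}+2\eta_i^2S_{\nu\nu}+4\rho\eta_iS_{i\nu}-2\eta_i^2S_{ii}.$$
The equation $E'(0)=0$ says that $2\sum\lambda_iB'_{ii}=\rho$. Hence $\sum\lambda_iS'_{ii}=\frac12\rho+2b$ and, by the Cauchy--Schwarz inequality, $4F|B'|^2\ge\rho^2$. As $FE''(0)=2F|B'|^2+2\sum\lambda_iB''_{ii}-|\eta|^2$, we get
\begin{equation}\label{LS}
(\cL S)(W,W)\ge\tfrac12\rho^2-xy+8\rho b-8\sum\lambda_i\eta_iS'_{i\nu}+4\sum\lambda_i\eta_i^2(S_{\nu\nu}-S_{ii}).
\end{equation}

Extend $W$ to a vector field with $D_iW=me_i-\eta_i\nu$ at the given point. By \eqref{Lagrange}, $D_i\langle W,Dv\rangle=0$ there. So we may divide $W$ by $\langle W,Dv\rangle$ without changing $D_iW$, and assume that $\langle W,Dv\rangle\equiv1$. Then $N=S(W,W)+\mu|W|^2$ touches $N_\mu$ from above, and
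\begin{align*}
\cL N={}&(\cL S)(W,W)+2(\rho+x)\langle\cL W,Dv\rangle-8\sum\lambda_i(D_iS)(W,D_iW)\\
&-4\sum\lambda_i\left(S(D_iW,D_iW)+\mu|D_iW|^2\right).
\end{align*}
Applying $\cL$ to $\langle W,Dv\rangle=1$ gives
$$\langle\cL W,Dv\rangle=4\sum\lambda_iS(e_i,D_iW)=4(m-b).$$
Since $D^3v$ is symmetric, the two sums in $\cL N$ are
$$m\left(\tfrac12\rho+2b\right)-\sum\lambda_i\eta_iS'_{i\nu}\qquad\text{and}\qquad m^2(1+\mu H)-2mb+\sum\lambda_i\eta_i^2(S_{\nu\nu}+\mu).$$
We insert these and \eqref{LS}. The terms containing $S'_{i\nu}$ and $S_{\nu\nu}$ cancel, and \eqref{eta} gives the result.
\end{proof}

\subsection{A Test Function}

We use the two sets of constants in Table \ref{const tab}. Here $\varepsilon\in(0,1)$ is a small absolute constant, to be fixed in the proof of Lemma \ref{alg lem}. In both cases, $1+\sqrt n\,\theta_0\le1/\kappa$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
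$$\begin{array}{|c||c|c|c|c|}\hline
&\alpha&\beta&\theta_0&\kappa\\\hline\hline
\text{(i) }n\le16&9/4&4/5&1/3&3/7\\\hline
\text{(ii) any }n&2&1&\varepsilon/\sqrt n&1/(1+\varepsilon)\\\hline
\end{array}$$
\caption{Constants in the test function}\label{const tab}
\end{table}

\begin{theorem}\label{test thm}
For either set of constants, let $q=\frac4{3T}$ and
$$\psi=\beta\min_{\mu>0}\left\{\frac1\mu+\frac{\mu^2}{3\theta_0^4}(N_\mu+q)\right\}.$$
Then $F/k-\alpha|A|-\psi$ is bounded above for $T/2\le t<T$.
\end{theorem}

The proof rests on an algebraic inequality.

\begin{lemma}\label{alg lem}
For either set of constants, there is $\delta_0>0$ with the following property. Let $u_i>0$, $\sum u_i^2=1$, $y_i\ge0$, $\theta>0$ and $z\ge\sum(1+\theta/u_i)y_i$. Set $y=\sum y_i$, $b=\sum u_i(u_i+\theta)y_i$, $\Sigma=3+2z+y$ and
$$G=\alpha\sum u_i^3-1+\sum\big(4-\tfrac32\alpha u_i\big)(u_i+\theta)^2y_i.$$
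If $\theta^4\Sigma=3\theta_0^4$, then
\begin{equation}\label{alg}
\beta\left(\tfrac12z^2-y-12b+\kappa(2+z-2b)^2\right)+\Sigma G\ge\delta_0\Sigma^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\max u_i$. We have $\theta\le\theta_0$, $y\le z$ and $b\le u^2z$. It suffices to bound the left-hand side below by a positive multiple of $1+z^2$. Set $z_0=b/u^2\le z$.

\emph{Case} (i). H\"older's inequality, $15^{-1/2}\ge0.258$ and Taylor's formula give
\begin{align*}
\sum u_i^3&\ge u^3+0.258(1-u^2)^{3/2}\ge u^3+0.258\left(1-\tfrac32u^2+\tfrac38u^4\right)\\
&=0.258+0.70975u^4-u(1-u)\cdot u(0.387-0.613u)\ge0.242+0.7u^4.
\end{align*}
In the last step we used $u(1-u)\le\frac14$ and $u(0.387-0.613u)\le0.062$.

Next, we write $(u_i+\theta)^2=u_i(u_i+\theta)+\theta(u_i+\theta)$ in $G$. Concavity in $u_i$ and $\theta\le\frac13$ show that $(4-\frac{27}8u_i)(u_i+\theta)\ge\frac52\theta$. So the second summand contributes at least
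$$\tfrac52\theta^2\Sigma y\ge\tfrac{45}2\theta^4\Sigma y=\tfrac56y\ge\beta y$$
to $\Sigma G$. Thus one third of the left-hand side of \eqref{alg} is at least
$$P=\tfrac2{15}z^2+\tfrac4{35}(2+z-2b)^2-\tfrac{16}5b+\tfrac13\Sigma\left(\big(4-\tfrac{27}8u\big)b+1.575u^4-0.456\right).$$
This is affine in $\Sigma$, and $\frac{3b}{4u}\le y\le z$. So we may assume that $\frac13\Sigma$ equals $1+\frac23z+\frac b{4u}$ or $1+z$. In both cases, for fixed $b$ and $u$ and for $z\ge z_0$,
$$\frac{\partial P}{\partial z}\ge\tfrac4{15}z+\tfrac8{35}(2-z)-0.456\ge\tfrac4{105}z.$$
It is therefore enough to consider $z=z_0$. Then $\frac13\Sigma=1+\omega z$ with $\frac23+\frac u4\le\omega\le1$. Expanding $P$ and using $\frac{16}{35}>0.457$, we obtain
$$P\ge0.001+1.575u^4-P_1u^2z+P_2z^2,$$
where
\begin{align*}
P_1&=\tfrac4{35}+\tfrac{27}8u-u^2-\tfrac38u^3,\\
P_2&=\tfrac2{15}+\tfrac4{35}(1-2u^2)^2+u^2\big(\tfrac23+\tfrac u4\big)\big(4-\tfrac{27}8u\big).
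\end{align*}
On $[0,1]$, the function $P_1$ is increasing. The last summand of $P_2$ is log-concave, so its minimum on an interval is attained at an endpoint. Estimating the summands of $P_2$ separately, we get
$$\begin{array}{|c||c|c|c|c|c|}\hline
u&[0,0.3]&[0.3,0.45]&[0.45,0.6]&[0.6,0.85]&[0.85,1]\\\hline
P_1\le&1.03&1.40&1.70&2.04&2.12\\\hline
P_2\ge&0.21&0.37&0.52&0.71&0.72\\\hline
\end{array}$$
In every column, $P_1^2<6.3P_2=4\cdot1.575P_2$. This proves case (i).

\emph{Case} (ii). We have $G\ge2u^3-1+(4-3u)b$. After inserting this, we replace $\kappa$ by $1$ and $b$ by $\sum u_i^2y_i$, and redefine $z_0$ accordingly. The error is at most $C\varepsilon\Sigma^2$ with an absolute constant $C$. Now $z_0\le y\le z$, and we have to estimate
$$P=\tfrac12z^2-y-12b+(2+z-2b)^2+(3+2z+y)\left(2u^3-1+(4-3u)b\right).$$
In this range,
$$\frac{\partial P}{\partial z}\ge3z-2b+2\ge z,\qquad\frac{\partial P}{\partial z}+\frac{\partial P}{\partial y}\ge3z-b\ge z.$$
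So it is enough to consider $y=z=z_0$. Then
$$P=1+6u^3-u^2(8+3u)z+\left(\tfrac32+3u^2+u^2(1-u)(5-4u)\right)z^2.$$
The coefficient of $z^2$ is at least $\max\{\frac32,\frac92u^2\}$, and
$$18(1+6u^3)-u^2(8+3u)^2\ge18-64u^2+51u^3\ge3.$$
Hence the discriminant is negative for all $u\in[0,1]$. By compactness, $P/(1+z^2)$ has an absolute positive lower bound. We fix $\varepsilon$ so small that the error is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test thm}]
For $t\ge T/2$, we have $N_\mu+q\ge\mu F^2$ by \eqref{rho bound}. So the minimum defining $\psi$ is attained, and $\psi$ is continuous. Let $C$ be a constant and $t_1<T$. Suppose that the maximum of $F/k-\alpha|A|-\psi-Ct$ over $T/2\le t\le t_1$ is attained at a time $t_0>T/2$. We show that this is impossible if $C$ is large, independently of $t_1$.

Let $\mu$ be the minimizer at the maximum point. We use \eqref{abbrev} and set $z=\rho+q$. Since $\partial N_\mu/\partial\mu=(x+y)/\mu$, minimality gives
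$$3\theta_0^4\mu^{-3}=3x+2z+y=:x\Sigma.$$
Thus $\theta^4\Sigma=3\theta_0^4$. By \eqref{rho bound}, Lemma \ref{alg lem} applies to the numbers $y_i/x$ and $z/x$. Let $G$ be the corresponding quantity. Note that $b\le z$ and $1+\mu H\le1+\sqrt n\,\theta\le1/\kappa$.

Take $N$ from Lemma \ref{N lem} with $m=\frac\kappa2(z+2x-2b)$. As $\rho=z-q$ and $z+4|m|\le2x\Sigma$, we get
\begin{align*}
\beta\cL N&\ge\beta\left(\tfrac12z^2-xy-12xb+\kappa(z+2x-2b)^2\right)-2qx\Sigma\\
&\ge x^2\left(\delta_0\Sigma^2-\Sigma G\right)-2qx\Sigma.
\end{align*}
Keep $\mu$ fixed. Up to an additive constant, the function
$$\Lambda=Ct+\alpha|A|+\frac{\beta\mu^2}{3\theta_0^4}N$$
touches $F/k$ from above. Since $\mu F\gamma_i^2=(u_i+\theta)^2y_i$, Corollary \ref{k cor} says that
$$C+\frac\beta{\mu x\Sigma}\cL N\le-\frac x\mu G.$$
Therefore
$$C\le\frac{2q-\delta_0x\Sigma}\mu=\frac{2q}\mu-\frac{3\delta_0\theta_0^4}{\mu^4}.$$
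The right-hand side is bounded above for $\mu>0$, and the theorem follows.
\end{proof}

\subsection{Velocity Bounds}

\begin{corollary}\label{vel cor}
For $t$ close to $T$, we have $R|A|\le C_0\sqrt n$ with an absolute constant $C_0$. If $n\le16$, then $R|A|\le6$ for $t$ close to $T$.
\end{corollary}

\begin{proof}
Let $a(t)=R\max_{M_t}|A|$. At a point where this maximum is attained, we estimate $\psi$ by choosing $U=0$ and $\mu=\theta_0/|A|$. By \eqref{kR} and Theorem \ref{test thm},
$$a^2\le\frac{RF}k\le cR+\left(\alpha+\frac{4\beta}{3\theta_0}\right)a+\frac\beta{3\theta_0^2}\cdot\frac{R^3}{a^2}\left(\frac{\dot F}F+q\right).$$
In case (i), the two coefficients are $5.45$ and $2.4$. If $a\ge6$ and $R$ is small, it follows that $R^3\dot F/F\ge a^4/30$, whereas $2n\le a^4/40$.

In case (ii), suppose that $a\ge C_0\sqrt n$, where $C_0$ is large in terms of $\varepsilon$. If $R$ is small, it follows that $R^3\dot F/F\ge\varepsilon^2a^4/n\ge4n$.

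The function $a$ is locally Lipschitz. In both cases, at almost every time close to $T$ at which $a$ exceeds the claimed bound,
$$\dt\log a^2=\frac{\dot F}F-\frac{2n}{R^3}\ge\frac{a^4}{cR^3}.$$
So if $a$ exceeds the bound at one such time, it continues to do so, and $\dt a^{-4}\le-2/(cR^3)$. This is impossible, as $\int^TR^{-3}\,dt=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type I thm}]
The first inequality is contained in Corollary \ref{vel cor}. The support function $\sigma$ of $M_t-Q$ satisfies $\partial\sigma/\partial t=-F\ge C_0^2\dot R$ and vanishes at time $T$. Thus $\sigma\le C_0^2R$.
\end{proof}

\subsection{A Monotone Quantity}

From now on, let $n\le16$. For $0\le s\le1$, define
$$r(s)=\frac s{\sqrt{n-(n-1)s^2}},\qquad p(s)=\frac{26r}{10+3r}.$$
Both functions are increasing. Let $s_*<1$ be the number with $r(s_*)=\frac{10}{23}$, so that $p(s_*)=1$. Set
$$\chi(s)=\exp\left(-\int_0^s\frac{p(\xi)}{1-p(\xi)}\frac{d\xi}\xi\right)\quad\text{for }s<s_*,\qquad\chi(s)=0\quad\text{for }s\ge s_*.$$
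The function $\chi$ is continuous. On $M_t$, we evaluate these functions at $s=\sqrt n\,k/|A|$. Since $\lambda_n^2\le|A|^2-(n-1)k^2$, we then have
\begin{equation}\label{r bound}
k/\lambda_i\ge r\qquad\text{for all }i.
\end{equation}

\begin{theorem}\label{mon thm}
There is $\delta\in(0,1)$ such that
$$\max_{M_t}\,R^{1-\delta}\,\frac Fk\,\chi\left(\frac{\sqrt n\,k}{|A|}\right)$$
is non-increasing for $t$ close to $T$.
\end{theorem}

We need two properties of $p$.

\begin{lemma}\label{p lem}
For $0\le s\le s_*$, we have
\begin{equation}\label{p one}
(1-p)sp'+p(2-p)\le\frac{2r}{1-r}(2-p)^2.
\end{equation}
Moreover, there is $\delta\in(0,1)$ such that
\begin{equation}\label{p two}
f^3(s-p)<(1-\delta)(1-p)
\end{equation}
whenever $0\le s<s_*$, $0\le f\le6/\sqrt n$ and $fs\le1$.
\end{lemma}

\begin{proof}
We have $sr'=r(1+(n-1)r^2)$. So \eqref{p one} is equivalent to
$$(10-23r)\left(1+(n-1)r^2\right)-(1-r)(10+3r)\le\tfrac1{13}(1-r)(10+3r).$$
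For $r\le\frac{10}{23}$ and $n\le16$, the left-hand side is at most $r(-16+153r-345r^2)\le r$. The right-hand side is at least $\frac{10}{23}$. This proves \eqref{p one}.

For \eqref{p two}, only the compact set where $p\le s$ matters. There $s<1$, since $p(1)=2$. So it suffices to show $f^3(s-p)<1-p$ on this set. Suppose that this fails. Then $f>1$, $s>0$ and
$$0<f^3-1\le\frac{f^3s-1}p=\left(f^3-\frac1s\right)\sqrt{n-(n-1)s^2}\cdot\frac{10+3r}{26}.$$
The derivative in $s$ of the product of the first two factors has the sign of $n-(n-1)f^3s^3$. So the inequality remains true if we increase $s$ to $1/f$. For $s=1/f$, it reads $\frac1p\ge1+\frac1{s(1+s)}$, or
$$\frac1r\ge2.3+\frac{2.6}{s(1+s)}.$$
The inequality of arithmetic and geometric means now gives
$$\frac1r+5s\ge0.8+\frac{2.6}{s(1+s)}+3.5s+1.5(1+s)\ge0.8+3\sqrt[3]{13.65}>7.96.$$
On the other hand, $r^{-2}=1+nf^2(1-s^2)\le37-36s^2$. By the Cauchy--Schwarz inequality,
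$$\frac1r+5s\le\sqrt{37}\sqrt{1+\tfrac{25}{36}}<7.92,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mon thm}]
Take $\delta$ from Lemma \ref{p lem}, and consider times at which $R|A|\le6$. Suppose that on some compact time interval, the function $R^{1-\delta}F\chi/k$ attains a positive maximum after the initial time. At that point, $s<s_*$. The derivatives of the logarithm of this function with respect to $\log k$ and $\log F$ are $-\frac1{1-p}$ and $\frac{2-p}{2(1-p)}$. So its level set is locally a graph $k=\varphi(F,t)$, and $\varphi(F,t)$ touches $k$ from below. Implicit differentiation gives
\begin{gather*}
F\varphi_F=\tfrac12(2-p)\varphi,\qquad\varphi_t=-(1-\delta)(1-p)nR^{-3}\varphi,\\
F^2\varphi_{FF}=-\tfrac14\big((1-p)sp'+p(2-p)\big)\varphi.
\end{gather*}
By \eqref{F evol}, Lemma \ref{k lem} and \eqref{r bound},
\begin{multline*}
\varphi_t+(2-p)k\tr A^3-2F^2\varphi_{FF}\sum\lambda_i\gamma_i^2\\
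\ge2k\tr A^3-Fk^2+k\frac r{1-r}(2-p)^2\sum\lambda_i\gamma_i^2.
\end{multline*}
According to \eqref{p one}, we may drop the gradient terms. This leaves
$$Fk-p\tr A^3\ge(1-\delta)(1-p)nR^{-3}.$$
Set $f=R|A|/\sqrt n$. As $\tr A^3\ge|A|^3/\sqrt n$, we obtain $f^3(s-p)\ge(1-\delta)(1-p)$. But $f\le6/\sqrt n$, and $fs=kR\le1$ by \eqref{kR}. This contradicts \eqref{p two}.
\end{proof}

\subsection{Direct Consequences}

\begin{corollary}\label{sharp cor}
For $t$ close to $T$, we have
$$\frac Fk\le\sqrt n\,|A|+cR^{\delta-1}\qquad\text{and}\qquad R|A|\le\sqrt n+cR^\delta.$$
\end{corollary}

\begin{proof}
Where $r\le\frac38<\frac{10}{23}$, the function $\chi$ has a positive lower bound. There $F/k\le c_1R^{\delta-1}$ by Theorem \ref{mon thm}. Choose $c_2>c_1$ so that $F/k<\Lambda:=\sqrt n\,|A|+c_2R^{\delta-1}$ at some time close to $T$. At a first point of equality, we have $r>\frac38$, so $\sqrt n\,u_i\le\lambda_i/k\le\frac83$. Corollary \ref{k cor} with $\alpha=\sqrt n$ gives $\dt R^{\delta-1}\le0$, which is false. This proves the first inequality. The second follows from it, as $RF\le F/k$.
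\end{proof}

\subsection{Convergence to a Round Point}

Let $\phi=\sigma/R-1$ and $\tau=-\log R$. With derivatives taken in the standard metric $\bar g$ of $\S^n$,
\begin{equation}\label{rescaled}
\frac{\partial\phi}{\partial\tau}=1+\phi-\frac1n\tr\left(\nabla^2\phi+(1+\phi)\bar g\right)^{-2}.
\end{equation}

\begin{lemma}\label{conv lem}
As $\tau\to\infty$, the function $\phi$ converges exponentially to zero in every $C^j(\S^n)$.
\end{lemma}

\begin{proof}
We integrate $\partial\sigma/\partial t=-F$ from $t$ to $T$. Corollary \ref{sharp cor} gives $\phi\le cR^\delta$. The mean value $\bar\sigma$ of $\sigma$ over $\S^n$ is also that of $\frac1n\sum\lambda_i^{-1}$. So Jensen's inequality yields $\dt\bar\sigma\le-n\bar\sigma^{-2}$, and hence $\bar\sigma\ge R$. It follows that $\|\phi\|_{L^1}\le cR^\delta$. The support functions $\sigma/R$ are uniformly bounded and thus uniformly Lipschitz. Therefore $\phi\to0$ uniformly.

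For $t$ close to $T$, choose $t'<t$ with $R(t')=2R(t)$. At a fixed normal, \eqref{Harnack} gives
$$\tfrac12R(t)\le\sigma(t')-\sigma(t)\le2(t-t')F(t)=\tfrac{14}{3n}R(t)^3F(t).$$
So $R^2F$ has a positive lower bound. By Corollary \ref{sharp cor}, $F/k\le c/R$. We conclude that
$$1/c\le Rk\le R\lambda_i\le c.$$
Thus \eqref{rescaled} is uniformly parabolic, and it is concave in $\nabla^2\phi$. The Krylov--Evans and Schauder estimates bound all derivatives of $\phi$. Interpolation with the $L^1$-estimate gives the result.
\end{proof}

\section{Convergence Rate}\label{rate sec}

\begin{proof}[Proof of Theorem \ref{main thm}]
In view of Lemma \ref{conv lem}, only \eqref{rate} remains to be shown. We write \eqref{rescaled} as
$$\frac{\partial\phi}{\partial\tau}=\frac2n\Delta\phi+3\phi+\mathcal E,\qquad\|\mathcal E\|_{C^j}\le c_j\|\phi\|_{C^{j+2}}^2.$$
On spherical harmonics of degree $l$, the linear part has the eigenvalue $3-\frac2nl(l+n-1)$. This is positive for $l=0,1$ and at most $-(1+\frac4n)$ for $l\ge2$.

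Suppose that $\phi=O(e^{-\omega\tau})$ in every $C^j$, where $\omega>0$ and $2\omega\ne1+\frac4n$. Then $\mathcal E=O(e^{-2\omega\tau})$ in every $C^j$. The components of $\phi$ with $l=0,1$ are bounded. Integrating their equations from $\tau$ to $\infty$ shows that they are $O(e^{-2\omega\tau})$. For the remaining part, Duhamel's formula gives the bound
$$O\left(e^{-2\omega\tau}+e^{-(1+4/n)\tau}\right)$$
in every Sobolev norm. We may therefore replace $\omega$ by $\min\{2\omega,1+\frac4n\}$.

The interpolation in Lemma \ref{conv lem} allows us to start with any $\omega\in(0,\delta)$. We choose it so that $2^i\omega\ne1+\frac4n$ for all $i$. After finitely many steps, we reach $\phi=O(R^{1+4/n})$ in every $C^j$. This is \eqref{rate}.
\end{proof}

\end{document}
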